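\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\title{SPDEs with multiplicative fractional noise in space:\\
convergence in law above, at and below the Hurst index $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic wave and heat equations on the line with a nonlinear multiplicative Gaussian noise, white in time and fractional in space with Hurst index $H$. The It\^o theory of these equations stops at $H=\frac14$. We prove that the law of the solution is continuous in $H\in(\frac14,1)$, and we determine what happens at and below the threshold. When $H\downarrow\frac14$, or when $H\le\frac14$ and a mollification is removed, the solutions converge in law once the noise is multiplied by an explicit vanishing constant, whose order is sharp. The limit is driven by a new space-time white noise. For the wave equation it solves an equation with memory: the intensity of the noise at a point depends on the solution along the whole boundary of the backward light cone. These statements follow from a single limit theorem for general spectral measures.
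\end{abstract}

\noindent MSC 2020: 60H15; 60B10; 60G60

\smallskip
\noindent Keywords: stochastic wave equation; stochastic heat equation; rough noise; weak convergence; variance blow-up

\section{Introduction}

The objects of this article are the stochastic wave and heat equations
\begin{equation}\label{SWE}\tag{SWE}
\frac{\partial^2u}{\partial t^2}=\frac{\partial^2u}{\partial x^2}+b(u)+\sigma(u)\dot W,\qquad u(0,\cdot)=u_0,\quad u_t(0,\cdot)=v_0,
\end{equation}
and
\begin{equation}\label{SHE}\tag{SHE}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+b(u)+\sigma(u)\dot W,\qquad u(0,\cdot)=u_0,
\end{equation}
posed on $[0,T]\times\R$. The functions $b$, $\sigma$ and $\sigma'$ are Lipschitz, the initial data are bounded, and $u_0$ is H\"older continuous of some order larger than $\frac14$. We write $\Lop$ for $\partial_t^2-\partial_x^2$ or $\partial_t-\frac12\partial_x^2$, according to the case.

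The noise is Gaussian, white in time and homogeneous in space. It is given, on a filtered probability space, by continuous martingales $W_t(\varphi)$, $\varphi\in C_0^\infty(\R)$, which start at $0$ and have brackets
\[
\jb{W(\varphi),W(\varphi')}_t=t\,\jb{\varphi,\varphi'}_\mu,\qquad
\jb{\varphi,\varphi'}_\mu:=\int_\R\F\varphi(\xi)\,\overline{\F\varphi'(\xi)}\,\mu(d\xi).
\]
Here $\varphi,\varphi'$ are two test functions, $\F\varphi(\xi)=\int e^{-i\xi x}\varphi(x)dx$, and $\mu$ is the spectral measure. The fractional noise $W^H$ of index $H\in(0,1)$ corresponds to
\[
\mu_H(d\xi)=c_H|\xi|^{1-2H}d\xi,\qquad c_H=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}.
\]
Solutions are understood in the mild It\^o sense:
\[
u(t,x)=I_0(t,x)+\int_0^t\!\!\int_\R G_{t-s}(x-y)\big\{b(u(s,y))\,dy\,ds+\sigma(u(s,y))\,W(ds,dy)\big\}.
\]
For the wave equation, $G_t(x)=\frac121_{\{|x|<t\}}$ and $I_0(t,x)=\frac12(u_0(x+t)+u_0(x-t))+G_t*v_0(x)$. For the heat equation, $G_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ and $I_0(t,x)=G_t*u_0(x)$.

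\medskip

Giordano, Jolis and Quer-Sardanyons proved that the law of the solution in $C([0,T]\times\R)$ is continuous in $H\in(0,1)$ when $\sigma\equiv1$ \cite{GJQ1}, and in $H\in(\frac14,1)$ when $\sigma(u)=u$ \cite{GJQ2}. In the second case there is no square integrable solution for $H\le\frac14$ \cite{BJQ2}. Our objective is to describe the dependence on $H$ for a general $\sigma$ and on the whole interval $(0,1)$.

Let $W^{H,\eps}$ be the noise $W^H$ mollified in space at scale $\eps\ge0$, let $m_{H,\eps}$ be its spectral density, and set
\begin{equation}\label{eq:Lambda}
\Lambda=\Lambda(H,\eps):=2\pi\int_{|\xi|>1}\frac{m_{H,\eps}(\xi)^2}{\xi^2}\,d\xi .
\end{equation}
We drive the equations by $W=\kappa W^{H,\eps}$, with $\kappa\in(0,1]$, and let $H\to H_0\in(0,1)$ and $\eps\to0$. Theorem \ref{thm:frac} gives the following picture.
\begin{itemize}
\item If $H_0>\frac14$ and $\kappa=1$, the solutions converge in law to the solution driven by $W^{H_0}$.

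\item If $H_0\le\frac14$, then $\Lambda\to\infty$. Suppose that $\kappa^4\Lambda\to\lambda<\infty$. Then the solutions of \eqref{SWE} converge in law to the unique solution of
\begin{equation}\label{eq:limwave}
\Lop u=b(u)+\frac{\sqrt\lambda}2\,\sigma'(u)\left(\int_0^t\big[\sigma(u(s,x+t-s))^2+\sigma(u(s,x-t+s))^2\big]ds\right)^{1/2}\dot X,
\end{equation}
where $X$ is a space-time white noise. Those of \eqref{SHE} converge to the solution of
\begin{equation}\label{eq:limheat}
\Lop u=b(u)+\sqrt\lambda\,\sigma'(u)|\sigma(u)|\,\dot X .
\end{equation}
For example, the unmollified noise $(4H-1)^{1/4}W^H$ gives $\lambda=\frac18$ as $H\downarrow\frac14$.

\item If $H_0\le\frac14$ and $\kappa^4\Lambda\to\infty$, for instance if $\kappa=1$, then the solutions are not tight, provided that $(\sigma\sigma')\circ u_0\not\equiv0$. After a zoom at an explicit small scale, they again converge to solutions of \eqref{eq:limwave} and \eqref{eq:limheat}.
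\end{itemize}
The first two statements are cases of our main result, Theorem \ref{thm:main}, and the third follows from it by scaling. That theorem treats general spectral measures $\mu_n\to\mu$. It shows that the limit equation contains, besides the noise with spectral measure $\mu$, an independent white noise whose strength is the part of the integral \eqref{eq:Lambda} that escapes to infinity. It also applies to coefficients $1+\beta\sigma(u)$ with $\beta\to0$. For $H_0\le\frac14$, it shows that the additive equation of \cite{GJQ1} feels such a perturbation as soon as $\beta$ is of order $\Lambda^{-1/2}$.

The mechanism is the following. The noise excites small and fast oscillations of $u$, at a rate proportional to $\sigma(u)^2$. They enter $\sigma(u)$ with the factor $\sigma'(u)$, and their product with $\dot W$ is a force of order one at low frequencies. The heat flow damps these oscillations at once, so that \eqref{eq:limheat} is local. The wave flow carries them along the characteristics, where they accumulate. Thus \eqref{eq:limwave} is a wave equation coupled to two transport equations:
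\[
\Lop u=b(u)+\sigma'(u)\sqrt{\lambda(e_++e_-)}\,\dot X,\qquad (\partial_t\pm\partial_x)e_\pm=\tfrac14\sigma(u)^2,\qquad e_\pm(0,\cdot)=0 .
\]
It cannot be rewritten as \eqref{SWE} with a white noise and another coefficient (see Remark \ref{rem:memory}).

\medskip

We now compare with earlier work. Continuity in law has been proved for additive noises with general spectral measures \cite{JOQ}, and for linear equations with a noise that is also coloured in time \cite{BL}. For nonlinear $\sigma$, the results of Bezdek \cite{Be} and W.~Tao \cite{TW} concern Riesz kernels, that is, $H\ge\frac12$. Well-posedness for $H\in(\frac14,\frac12)$ was obtained in \cite{BJQ1} for affine $\sigma$, in \cite{HHLNT,LHW} when $\sigma(0)=0$, and in \cite{HW} for the heat equation under a spatial decay condition on the coefficient. We need it without these restrictions, so we include a proof.

The discovery that a vanishing factor in front of a too rough noise can produce a new white noise is due to Hairer \cite{Ha}, for the KPZ equation and for ordinary differential equations. Gerencs\'er and Toninelli \cite{GT} found the same effect with a vanishing factor in front of the KPZ nonlinearity, which is the model for our regime $\beta\to0$; see also \cite{GH}. The closest work to ours is that of Dareiotis and Gerencs\'er \cite{DG}. They obtained the limit \eqref{eq:limheat} for the heat equation on the torus driven by the mollified derivative of a white noise, using stochastic sewing. So the form of \eqref{eq:limheat} is known, and for the heat equation our contribution lies in the class of noises and the unbounded domain. For dispersive equations, \cite{LLOT,LLLOT} go beyond variance blow-up for quadratic nonlinearities, and the new noise there is an additive Gaussian force. To our knowledge, no limit theorem was available for the wave equation with multiplicative noise at or below the threshold, and equation \eqref{eq:limwave} is new.

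Our proof uses no expansion of the solution. We compute directly the quadratic variation of the martingale $\int\!\!\int\varphi\,\sigma(u)\,dW$, by proving a law of large numbers for the energy of $\varphi\,\sigma(u(t,\cdot))$ at high frequencies (Theorem \ref{thm:energy}). Near $H=\frac14$ this energy is spread over an unbounded number of dyadic scales, and a uniform bound of H\"older type with exponent $\frac14$, as in \cite{DG}, does not control it. We use instead a modulus of continuity adapted to the noise, in the spirit of T.~Tao's frequency envelopes \cite{TT}. For uniqueness on the line we borrow the time-dependent exponential weights of Hairer and Labb\'e \cite{HL}.

Section \ref{sec:est} contains the setting and the uniform estimates. The law of large numbers is proved in Section \ref{sec:energy}, and uniqueness for the limit equation in Section \ref{sec:uniq}. Section \ref{sec:conv} contains the main theorem (Section \ref{sec:general}) and its application to the fractional noise (Section \ref{sec:frac}).

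Throughout, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, while $\|\cdot\|_{L^1}$ and $\|\cdot\|_{L^2}$ refer to the space variable. We write $\Delta_hf(x)=f(x+h)-f(x)$, $\jb x=(1+x^2)^{1/2}$ and $u(t)=u(t,\cdot)$. The space $C([0,T]\times\R)$ carries the topology of uniform convergence on compact sets. We fix a smooth probability density $\rho$ supported in $[-1,1]$ and set $\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$. The letter $C$ stands for a constant that may differ at each occurrence.

\section{Multiplicative case: uniform estimates}\label{sec:est}

The approximating equations and their limits belong to one family. For a field $S$ on $[0,T]\times\R$, set
\[
A[S](t,x):=\begin{cases}\displaystyle\frac14\int_0^t\big[S(s,x+t-s)^2+S(s,x-t+s)^2\big]ds,&\text{wave equation,}\\[2ex] S(t,x)^2,&\text{heat equation.}\end{cases}
\]
For $\beta\in[0,1]$, let $\sigma_\beta:=1-\beta+\beta\sigma$. The main case is $\beta=1$, and $\beta=0$ is the additive case. For $\lambda\ge0$ we consider
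\begin{equation}\label{eq:E}
\Lop u=b(u)+\sigma_\beta(u)\dot W+\sqrt\lambda\,\Sigma[u]\,\dot X,\qquad \Sigma[u]:=\sigma'(u)\sqrt{A[\sigma_\beta(u)]}.
\end{equation}
Here $W$ has spectral measure $\mu$, and $X$ is an independent space-time white noise for the same filtration. When $\beta=1$ and $\lambda=0$, this is \eqref{SWE} or \eqref{SHE}.

Fix $K\ge1$, $\gamma\in(\frac14,\frac12)$ and $q\in(0,1)$.

\medskip
\noindent\textbf{Hypothesis A:} The function $\sigma$ is of class $C^1$ and $v_0$ is measurable. The numbers $|b(0)|$, $|\sigma(0)|$, $\sup|u_0|$, $\sup|v_0|$, the Lipschitz constants of $b,\sigma,\sigma'$, and the $\gamma$-H\"older constant of $u_0$ are at most $K$.

\medskip
\noindent\textbf{Hypothesis B:} The measure $\mu$ is symmetric and $\mu([-1,1])\le K$. On $\{|\xi|>1\}$ it has a density $m$, which is $K$-Lipschitz on $(1,\infty)$. Moreover, with $m^*(\xi):=\sup_{1<\zeta\le\xi}m(\zeta)$:
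\begin{itemize}
\item[(a)] $m^*(\xi)\le K\xi^q$ for $\xi>1$, and $\int_1^\infty\beta^2m^*(\xi)^2\xi^{-2}d\xi\le K$;
\item[(b)] if $\beta>0$, then $m(\xi)=O(\xi^{q'})$ as $\xi\to\infty$, for some $q'<\frac12$.
\end{itemize}

Condition (b) places each single equation above the threshold, and no uniformity is asked of it. In Sections \ref{sec:est} and \ref{sec:energy}, constants depend on the equation only through $T,K,\gamma,q$.

The noise is a cylindrical Wiener process on the completion of $C_0^\infty(\R)$ for $\|\cdot\|_\mu$. By mollification and truncation, this space contains every $f\in L^1$ with $\|f\|_\mu<\infty$. We use the corresponding It\^o integral \cite{DPZ}, which satisfies
\begin{equation}\label{eq:BDG}
\Big\|\int_0^t\!\!\int_\R Y(s,y)W(ds,dy)\Big\|_p^2\le C_p\int_0^t\big\|\,\|Y(s)\|_\mu^2\,\big\|_{p/2}\,ds,\qquad p\ge2 .
\end{equation}
For $z=(t,x)$ and $z'=(t',x')$, put $d(z,z')=|t-t'|+|x-x'|$ for the wave equation and $d(z,z')=|t-t'|^{1/2}+|x-x'|$ for the heat equation.

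\begin{definition}
A solution of \eqref{eq:E} is a continuous adapted field $u$ which satisfies the mild form of \eqref{eq:E} and, for all $p\ge2$,
\begin{equation}\label{eq:class}
\sup_z\|u(z)\|_p+\sup_{0<d(z,z')\le1}\frac{\beta\,\|u(z)-u(z')\|_p^2}{d(z,z')^{1/2}}<\infty .
\end{equation}
\end{definition}

We first replace $m$ by a regular majorant. Let $\eta=(1-q)/4$, $\theta_1=1-2\gamma$ and $\theta_2=1-2\eta$, so that $0<\theta_1<\frac12<\theta_2<1$ and $q<\theta_2$. For $\xi\ge1$ set
\[
\psi(\xi):=\int_1^\infty\big(1+m^*(\zeta)\big)\min\big\{(\xi/\zeta)^{\theta_1},(\xi/\zeta)^{\theta_2}\big\}\frac{d\zeta}\zeta ,
\]
and extend $\psi$ to $\R$ by $\psi(\xi)=\psi(|\xi|\vee1)$. For $h\in(0,1]$, define
\[
\omega(h):=h\,\psi(1/h),\qquad \nu(dh):=\psi(1/h)\,\frac{dh}h .
\]

\begin{lemma}\label{lem:env}
Assume Hypothesis B. Then:
\begin{itemize}
\item[(i)] $1\le\psi(1)\le C$, $m\le\psi$ on $\{|\xi|>1\}$, and $r^{\theta_1}\psi(\xi)\le\psi(r\xi)\le r^{\theta_2}\psi(\xi)$ for $r,\xi\ge1$. In particular, $h^{2\gamma}\le\omega(h)\le Ch^{2\eta}$.
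\item[(ii)] $\int\beta^2\omega\,d\nu=\int_1^\infty\beta^2\psi(\xi)^2\xi^{-2}d\xi\le C$ and $\beta\psi(\xi)\le C\jb\xi^{1/2}$. In particular, $\beta\omega(h)\le Ch^{1/2}$ and $\int_0^r\beta h^{2\gamma}\nu(dh)\le Cr^{2\gamma-1/2}$.
\item[(iii)] $\int_\R\min(h^2,\xi^{-2})\psi(\xi)d\xi\le C\omega(h)$, and $\int_\R|\F G_t|^2\psi\,d\xi\le Ct^{\eta-1}$ for $t\in(0,T]$.
\item[(iv)] For $f\in L^2$ and $R\ge1$,
\[
\int_{|\xi|>R}|\F f|^2\psi\,d\xi\le C\int_0^{1/R}\|\Delta_hf\|_{L^2}^2\,\nu(dh),\qquad
\int_0^1\|\Delta_hf\|_{L^2}^2\,\nu(dh)\le C\int_\R|\F f|^2\psi\,d\xi .
\]
\item[(v)] If $\beta>0$, then $\psi(\xi)=O(\xi^{q'})$ for some $q'\in(0,\frac12)$, without uniformity.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The range $\zeta\ge\xi$ alone gives $\psi(\xi)\ge1+m^*(\xi)$. The upper bound on $\psi(1)$ comes from $q<\theta_2$, and the scaling inequalities hold for the integrand.

(ii) On $[1,\infty)$, the function $\xi^{-1/2}\psi(\xi)$ is the convolution, for the measure $d\zeta/\zeta$ on the multiplicative group $(0,\infty)$, of $\zeta^{-1/2}(1+m^*(\zeta))1_{\{\zeta>1\}}$ with the integrable function $\min(\zeta^{\theta_1-1/2},\zeta^{\theta_2-1/2})$. Young's inequality gives the first bound. The second follows because $\psi(\xi)^2/\xi\le\int_\xi^\infty\psi(\zeta)^2\zeta^{-2}d\zeta$.

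(iii) For the first bound, split the integral at $|\xi|=1/h$ and use (i). For the second, use $\psi\le C\jb\xi^{\theta_2}$ and the formulas $\F G_t(\xi)=\sin(t\xi)/\xi$ and $\F G_t(\xi)=e^{-t\xi^2/2}$.

(iv) By Plancherel's theorem, we must compare $\psi(\xi)$ with integrals of $|e^{i\xi h}-1|^2$ against $\nu$. Let $|\xi|\ge1$. The interval $\frac12\le|\xi|h\le1$ contributes at least $c\,\psi(\xi)$, which proves the first inequality. By (i), the whole integral is at most
\[
\psi(\xi)\int_0^{1/|\xi|}|\xi h|^{2-\theta_2}\frac{dh}h+4\psi(\xi)\int_{1/|\xi|}^1|\xi h|^{-\theta_1}\frac{dh}h\le C\psi(\xi).
\]
For $|\xi|\le1$ it is at most $\int h^2\nu(dh)\le C$.

(v) Take $q'\in(\theta_1,\frac12)$ with $m^*(\zeta)=O(\zeta^{q'})$, and insert this bound in the definition of $\psi$.
\end{proof}

For $p\ge2$ and a continuous adapted field $S$, we set
\begin{gather*}
U_S(t):=\sup_x\|S(t,x)\|_p^2,\qquad V_S(t):=\int_0^1\sup_x\|\Delta_hS(t,x)\|_p^2\,\nu(dh),\\
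Z[S](t,x):=\int_0^t\!\!\int_\R G_{t-s}(x-y)S(s,y)\,W(ds,dy).
\end{gather*}

\begin{lemma}\label{lem:conv}
Assume Hypothesis B, and let $U_S$ and $V_S$ be bounded on $[0,T]$. Then $Z=Z[S]$ is well defined. For $t\le T$ and $d=d(z,z')\in(0,1]$,
\begin{align}
U_Z(t)&\le C\int_0^t(t-s)^{\eta-1}\big(U_S(s)+V_S(s)\big)ds,\label{eq:Z1}\\
V_{\beta Z}(t)&\le C\sup_{s\le t}U_S(s)+C\int_0^t(t-s)^{\eta-1}V_S(s)\,ds,\label{eq:Z2}\\
\|Z(z)-Z(z')\|_p^2&\le C\,\omega(d)\sup_{s\le T}U_S(s)+C\,d\,\sup_{s\le T}V_S(s).\label{eq:Z3}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:env}(iv), every $f\in L^1\cap L^2$ satisfies
\begin{equation}\label{eq:norm}
\|f\|_\mu^2\le K\|f\|_{L^1}^2+C\int_0^1\|\Delta_hf\|_{L^2}^2\,\nu(dh).
\end{equation}
Let $k$ be a deterministic function of $y$. We apply \eqref{eq:norm} to $kS(s)$, write $\Delta_h(kS)=S(\cdot+h)\Delta_hk+k\Delta_hS$, and use Minkowski's inequality and Lemma \ref{lem:env}(iv). This gives
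\begin{equation}\label{eq:product}
\big\|\,\|kS(s)\|_\mu^2\,\big\|_{p/2}\le C\Big(\|k\|_{L^1}^2+\int_\R|\F k|^2\psi\,d\xi\Big)U_S(s)+C\|k\|_{L^2}^2V_S(s).
\end{equation}
The choice $k=G_{t-s}(x-\cdot)$, with \eqref{eq:BDG} and Lemma \ref{lem:env}(iii), yields \eqref{eq:Z1}.

Next take $k_s=G_{t-s}(x-\cdot)-G_{t'-s}(x'-\cdot)$, where $G_r=0$ for $r\le0$. For both equations,
\begin{equation}\label{eq:kernel}
\int_0^T|\F k_s(\xi)|^2ds\le C\min(d^2,\xi^{-2}),\qquad \int_0^T\big(\|k_s\|_{L^1}+\|k_s\|_{L^1}^2\big)ds\le Cd .
\end{equation}
For the wave equation this is read from the formulas for $G$ and $\F G$. For the heat equation, the first bound follows from $\int_0^\infty e^{-s\xi^2}ds=\xi^{-2}$. The second follows from $\|\Delta_hG_s\|_{L^1}\le Chs^{-1/2}$ and $\|G_{s+\tau}-G_s\|_{L^1}\le C(\tau/s)^{1/2}$. Since $d\le\omega(d)$, we deduce from \eqref{eq:product} and Lemma \ref{lem:env}(iii) that
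\[
\|Z(z)-Z(z')\|_p^2\le C\omega(d)\sup_{s\le t\vee t'}U_S(s)+C\int_0^T\|k_s\|_{L^2}^2V_S(s)\,ds .
\]
This gives \eqref{eq:Z3}, because $\int_0^T\|k_s\|_{L^2}^2ds\le Cd$ by \eqref{eq:kernel}. To obtain \eqref{eq:Z2}, take $z'=(t,x+h)$, integrate against $\beta^2\nu(dh)$, and use parts (ii)--(iv) of Lemma \ref{lem:env}.
\end{proof}

If $u$ satisfies \eqref{eq:class}, then $U_{\sigma_\beta(u)}$ and $V_{\sigma_\beta(u)}$ are bounded, by Lemma \ref{lem:env}(v). Also $\Sigma[u]$ has bounded moments. Hence all the integrals in the mild form of \eqref{eq:E} exist and have continuous versions.

\begin{proposition}\label{prop:apriori}
Assume Hypotheses A and B. Let $u$ solve \eqref{eq:E} with $\lambda=0$, and let $S=\sigma_\beta(u)$ and $r=u-Z[S]$. For all $p\ge2$, $t\le T$ and $d=d(z,z')\in(0,1]$,
\[
U_u(t)+U_r(t)+V_S(t)\le C_p,\qquad \|u(z)-u(z')\|_p^2\le C_p\,\omega(d),\qquad \|r(z)-r(z')\|_p^2\le C_p\,d^{2\gamma}.
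\]
\end{proposition}

\begin{proof}
The function $I_0$ is bounded, and $|I_0(z)-I_0(z')|\le Cd^\gamma$. Estimating the drift term by Minkowski's inequality and \eqref{eq:kernel}, we find
\begin{equation}\label{eq:r}
U_r(t)\le C+C\int_0^tU_u(s)ds,\qquad \|r(z)-r(z')\|_p^2\le Cd^{2\gamma}\Big(1+\sup_{s\le t\vee t'}U_u(s)\Big).
\end{equation}
Moreover $U_S\le C(1+U_u)$ and $V_S\le CV_{\beta u}$. Lemma \ref{lem:conv} and Lemma \ref{lem:env}(ii) then give
\begin{align*}
U_u(t)&\le C+C\int_0^t(t-s)^{\eta-1}\big(U_u(s)+V_S(s)\big)ds,\\
V_S(t)&\le C+C\sup_{s\le t}U_u(s)+C\int_0^t(t-s)^{\eta-1}V_S(s)\,ds .
\end{align*}
For $a>0$, the finite numbers $\bar U=\sup_te^{-at}U_u(t)$ and $\bar V=\sup_te^{-at}V_S(t)$ therefore satisfy
\[
\bar U\le C+Ca^{-\eta}(\bar U+\bar V),\qquad \bar V\le C+C\bar U+Ca^{-\eta}\bar V .
\]
Taking $a$ large, we get $\bar U+\bar V\le C$. The other bounds follow from \eqref{eq:r}, \eqref{eq:Z3} and $d\le d^{2\gamma}\le\omega(d)$.
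\end{proof}

\section{Multiplicative case: energy of the high frequencies}\label{sec:energy}

For $R\ge2$, set
\[
Q_R(f):=\int_{|\xi|>R}\beta^2|\F f(\xi)|^2m(\xi)\,d\xi,\qquad \lambda_R:=2\pi\int_{|\xi|>R}\frac{\beta^2m(\xi)^2}{\xi^2}\,d\xi\le 4\pi K .
\]
In this section, $o(1)$ denotes a quantity that tends to $0$ as $R\to\infty$, \emph{uniformly} over all equations satisfying Hypotheses A and B with the given $T,K,\gamma,q$. It may depend on $t$, on the test functions and on the smoothing parameter $\delta$ used below. The point is that $\lambda_R$ is not $o(1)$.

\begin{theorem}\label{thm:energy}
Assume Hypotheses A and B, and let $u$ solve \eqref{eq:E} with $\lambda=0$. For all $t\in(0,T]$ and $\varphi\in C_0^\infty(\R)$,
\[
\E\left|\int_{|\xi|>R}\big|\F\big(\varphi\,\sigma_\beta(u(t))\big)\big|^2d\mu-\lambda_R\int_\R\varphi(x)^2\,\Sigma[u](t,x)^2dx\right|=o(1).
\]
\end{theorem}

We first prove the analogous statement for a stochastic convolution with a smooth integrand, and then reduce the theorem to it.

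\subsection{Linear case}

Fix $t\in(0,T]$ and $g\in C_0^\infty(\R)$. Let $S$ be a continuous adapted field, of class $C^4$ in $x$, such that
\begin{equation}\label{eq:smooth}
\max_{0\le j\le4}\|\partial_x^jS(s,x)\|_p\le L_p,\qquad \|S(s,x)-S(s',x)\|_p\le L_p|s-s'|^{\eta/2}
\end{equation}
for all $s,s',x$ and $p\ge2$. In this subsection, constants and rates of convergence may also depend on $L_4$. For $|\xi|\ge2$ and $\tau\in(0,T]$, put
\[
k_\tau(\xi,y):=\int_\R G_\tau(w)e^{-i\xi w}g(y+w)\,dw,\qquad
a_\tau(\xi):=\begin{cases}|\xi|^{-1},&\text{wave equation,}\\(1+\tau\xi^2)^{-1},&\text{heat equation.}\end{cases}
\]
In both cases $\int_0^Ta_\tau(\xi)^2d\tau\le C\xi^{-2}$. The next lemma is the source of the difference between \eqref{eq:limwave} and \eqref{eq:limheat}.

\begin{lemma}\label{lem:k}
We have $|\partial_y^jk_\tau(\xi,y)|\le Ca_\tau(\xi)\jb y^{-2}$ for $0\le j\le4$. Moreover,
\begin{equation}\label{eq:klimit}
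\lim_{|\xi|\to\infty}\E\left|\,\xi^2\int_0^t\!\!\int_\R|k_\tau(\xi,y)|^2S(t-\tau,y)^2\,dy\,d\tau-\int_\R g(x)^2A[S](t,x)\,dx\right|=0,
\end{equation}
uniformly over the fields $S$ satisfying \eqref{eq:smooth}.
\end{lemma}

\begin{proof}
Differentiating in $y$ replaces $g$ by its derivative, so the first claim needs to be checked only for $j=0$.

\medskip\noindent\emph{Wave equation.} The function $k_\tau(\xi,\cdot)$ is supported in a fixed compact set. Two integrations by parts give
\[
k_\tau(\xi,y)=\frac i{2\xi}\big[e^{-i\xi\tau}g(y+\tau)-e^{i\xi\tau}g(y-\tau)\big]+O(\xi^{-2}).
\]
This proves the first claim, and shows that
\[
\xi^2|k_\tau(\xi,y)|^2=\tfrac14\big[g(y+\tau)^2+g(y-\tau)^2\big]-\tfrac12\cos(2\xi\tau)\,g(y+\tau)g(y-\tau)+O(|\xi|^{-1}).
\]
After the changes of variable $x=y\pm\tau$, the first term contributes exactly $\int g^2A[S](t,x)dx$ to \eqref{eq:klimit}. The second contributes $-\frac12\int_0^t\cos(2\xi\tau)\Phi(\tau)d\tau$, where
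\[
\Phi(\tau)=\int_\R g(y+\tau)g(y-\tau)S(t-\tau,y)^2dy .
\]
By \eqref{eq:smooth}, $\Phi$ is bounded and $\frac\eta2$-H\"older continuous with values in $L^1(\Omega)$. The shift $\tau\mapsto\tau+\pi/(2|\xi|)$ reverses the sign of the cosine. Averaging the integral with its shifted version shows that it is $O(|\xi|^{-\eta/2})$ in $L^1(\Omega)$.

\medskip\noindent\emph{Heat equation.} Here $k_\tau(\xi,y)=\int G_1(w)g(y+\sqrt\tau w)e^{-i\sqrt\tau\xi w}dw$. Each derivative of $g$ satisfies $|g^{(j)}(y+\sqrt\tau w)|\le C\jb y^{-2}\jb w^2$. Integrating by parts with the operator $1-\partial_w^2$ gives the first claim. The mean value theorem gives $|k_\tau(\xi,y)-e^{-\tau\xi^2/2}g(y)|\le C\sqrt\tau\jb y^{-2}$. Since $e^{-\tau\xi^2/2}\le Ca_\tau(\xi)$,
\[
\big||k_\tau(\xi,y)|^2-e^{-\tau\xi^2}g(y)^2\big|\le Ca_\tau(\xi)\min\big(\sqrt\tau,a_\tau(\xi)\big)\jb y^{-4}.
\]
So replacing $|k_\tau|^2$ by $e^{-\tau\xi^2}g^2$ in \eqref{eq:klimit} produces an error of at most
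\[
C\int_0^\infty\frac1{1+r}\min\Big(\frac{\sqrt r}{|\xi|},\frac1{1+r}\Big)dr,
\]
which tends to $0$ by dominated convergence. Finally, $\xi^2e^{-\tau\xi^2}d\tau$ is an approximate identity on $[0,t]$. By \eqref{eq:smooth}, the remaining expression converges to $\int g(y)^2S(t,y)^2dy$ in $L^1(\Omega)$, uniformly in $S$.
\end{proof}

\begin{proposition}\label{prop:linear}
Under Hypothesis B and \eqref{eq:smooth},
\[
\E\Big|Q_R\big(gZ[S](t)\big)-\lambda_R\int_\R g(x)^2A[S](t,x)\,dx\Big|=o(1).
\]
\end{proposition}

\begin{proof}
Let $f_{s,\xi}(y)=k_{t-s}(\xi,y)S(s,y)$, and consider the complex martingales
\[
Y_r(\xi):=\int_0^r\!\!\int_\R e^{-i\xi y}f_{s,\xi}(y)\,W(ds,dy),\qquad r\in[0,t].
\]
By the stochastic Fubini theorem, $\F(gZ[S](t))(\xi)=Y_t(\xi)$. The bracket of $Y(\xi)$ and $\overline{Y(\xi')}$ has density
\[
c_s(\xi,\xi')=\int_\R\F f_{s,\xi}(\zeta+\xi)\,\overline{\F f_{s,\xi'}(\zeta+\xi')}\,\mu(d\zeta),
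\]
and It\^o's formula gives
\begin{equation}\label{eq:ito}
|Y_t(\xi)|^2=\int_0^tc_s(\xi,\xi)\,ds+2\,\mathrm{Re}\,P(\xi),\qquad P(\xi):=\int_0^t\overline{Y_s(\xi)}\,dY_s(\xi).
\end{equation}
Set $\Psi_s=\sum_{j\le4}\int|\partial_y^jS(s,y)|\jb y^{-2}dy$, so that $\|\Psi_s\|_4\le C$. Lemma \ref{lem:k} bounds the $L^1$ norms of $f_{s,\xi}$ and of its first four derivatives, whence
\begin{equation}\label{eq:decay}
|\F f_{s,\xi}(\zeta)|\le C\,\Psi_s\,a_{t-s}(\xi)\jb\zeta^{-4}.
\end{equation}
We integrate the two terms of \eqref{eq:ito} against $\beta^2m(\xi)1_{\{|\xi|>R\}}d\xi$.

\step1 We begin with the first term. Since $m$ is even and Lipschitz,
\begin{equation}\label{eq:lip}
|m(\zeta)-m(\xi)|\le K|\zeta+\xi|\qquad\text{for }|\zeta|,|\xi|>1 .
\end{equation}
In the definition of $c_s(\xi,\xi)$, replace $\mu(d\zeta)$ by $m(\xi)d\zeta$. By \eqref{eq:decay}, the error is at most $C\Psi_s^2a_{t-s}(\xi)^2$ times
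\[
K\int_{|\zeta|>1}\jb{\zeta+\xi}^{-7}d\zeta+\jb\xi^{-8}\big(K+2m(\xi)\big)\le C .
\]
Plancherel's theorem then gives
\[
\E\Big|\int_0^tc_s(\xi,\xi)\,ds-2\pi m(\xi)\int_0^t\|f_{s,\xi}\|_{L^2}^2ds\Big|\le C\xi^{-2}.
\]
We have $\int_{|\xi|>R}m(\xi)\xi^{-2}d\xi\le CR^{q-1}$ and $\lambda_R\le C$. Therefore \eqref{eq:klimit} implies
\[
\E\Big|\int_{|\xi|>R}\beta^2m(\xi)\int_0^tc_s(\xi,\xi)\,ds\,d\xi-\lambda_R\int_\R g^2A[S](t,x)\,dx\Big|=o(1).
\]

\step2 We show that the second term is negligible, because distant frequencies are almost uncorrelated. By \eqref{eq:lip}, $\int\jb{\zeta+\xi}^{-4}\mu(d\zeta)\le C(1+m(\xi))\le C\psi(\xi)$. Using \eqref{eq:decay}, the bound $\jb{\xi-\xi'}\le2\jb{\zeta+\xi}\jb{\zeta+\xi'}$ and the Cauchy--Schwarz inequality, we get
\[
|c_s(\xi,\xi')|\le C\,\Psi_s^2\,a_{t-s}(\xi)\,a_{t-s}(\xi')\,\frac{\sqrt{\psi(\xi)\psi(\xi')}}{\jb{\xi-\xi'}^2}.
\]
In particular $\|Y_s(\xi)\|_4^2\le C\psi(\xi)\xi^{-2}$, by \eqref{eq:BDG}. Hence
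\[
\big|\E\big[P(\xi)\overline{P(\xi')}\big]\big|\le\int_0^t\|Y_s(\xi)\|_4\|Y_s(\xi')\|_4\|c_s(\xi,\xi')\|_2\,ds\le C\,\frac{\psi(\xi)}{\xi^2}\,\frac{\psi(\xi')}{\xi'^2}\,\frac1{\jb{\xi-\xi'}^2}.
\]
Let $w(\xi)=\beta^2\psi(\xi)^2\xi^{-2}1_{\{|\xi|>R\}}$. By Lemma \ref{lem:env}(ii), $\int w\le C$ and $\sup w\le C/R$. We conclude that
\[
\E\Big|\int_{|\xi|>R}\beta^2m(\xi)P(\xi)\,d\xi\Big|^2\le C\iint\frac{w(\xi)w(\xi')}{\jb{\xi-\xi'}^2}\,d\xi\,d\xi'\le\frac CR .\qedhere
\]
\end{proof}

\subsection{Nonlinear case}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Let $S=\sigma_\beta(u)$. We use two facts repeatedly. Since $\sqrt{Q_R}$ is a seminorm, random functions $f_1,f_2$ satisfy
\begin{equation}\label{eq:semi}
\E|Q_R(f_1)-Q_R(f_2)|\le\E Q_R(f_1-f_2)+2\big(\E Q_R(f_1)\,\E Q_R(f_1-f_2)\big)^{1/2}.
\end{equation}
Next, let $g\in C_0^\infty(\R)$, and let $Y$ be a random function with $\sup_x\|Y(x)\|_2\le C$. Parts (ii) and (iv) of Lemma \ref{lem:env} give
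\begin{equation}\label{eq:Qbound}
\E Q_R(gY)\le C\int_0^{1/R}\beta^2\sup_x\|\Delta_hY(x)\|_2^2\,\nu(dh)+o(1).
\end{equation}
By Proposition \ref{prop:apriori}, it follows that $\E Q_R(gu(t))$ and $\E Q_R(\varphi\,\sigma(u(t)))$ are bounded by $C$. Set
\[
D_R(g):=Q_R(gu(t))-\lambda_R\int_\R g(x)^2A[S](t,x)\,dx .
\]

\step1 We prove that $\E|D_R(g)|=o(1)$ for each fixed $g\in C_0^\infty(\R)$. For $\delta\in(0,1)$, let $S^\delta(s)=\rho_\delta*S(s)$. By Proposition \ref{prop:apriori}, $S^\delta$ satisfies \eqref{eq:smooth} with constants depending on $\delta$ but not on the equation. We also have $U_{S-S^\delta}\le C\delta^{2\eta}$ and $V_{S-S^\delta}\le4V_S\le C$. So \eqref{eq:Z1} and \eqref{eq:Z3} show that
\[
Y:=u(t)-Z[S^\delta](t)=r(t)+Z[S-S^\delta](t)
\]
satisfies $\|Y(x)\|_2\le C$ and $\|\Delta_hY(x)\|_2^2\le C(\delta^{2\eta}\omega(h)+h^{2\gamma})$. By \eqref{eq:Qbound} and Lemma \ref{lem:env}(ii), $\E Q_R(gY)\le C\delta^{2\eta}+o(1)$. Furthermore, $\E|A[S]-A[S^\delta]|\le C\delta^\eta$ at each point. Proposition \ref{prop:linear} applied to $S^\delta$, together with \eqref{eq:semi}, gives $\E|D_R(g)|\le C\delta^\eta+o(1)$. The constant $C$ does not depend on $\delta$, and the claim follows.

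\step2 Let $\mathcal K\subset C_0^\infty(\R)$ be a deterministic set, bounded in $C^2$, of functions supported in a fixed interval $[-L,L]$. We prove that
\begin{equation}\label{eq:sup}
\E\sup_{g\in\mathcal K}|D_R(g)|=o(1).
\end{equation}
Define
\[
\Xi:=\int_{|x|\le L+1}\Big\{A[S](t,x)+\int_0^1\beta^2\big(|\Delta_hu(t,x)|^2+h^2u(t,x+h)^2\big)\nu(dh)\Big\}dx .
\]
Then $\E\,\Xi\le C$. For $g$ supported in $[-L,L]$, the two nonnegative quadratic forms in $D_R(g)$ are at most $C\|g\|_{C^1}^2\Xi$, by Lemma \ref{lem:env}(iv). Hence $|D_R(g_1)-D_R(g_2)|\le C\|g_1-g_2\|_{C^1}\Xi$ on $\mathcal K$. As $\mathcal K$ is totally bounded in $C^1$, \eqref{eq:sup} follows from Step 1 applied to the points of a finite net.

\step3 We linearize $\sigma$. The random function $g_\delta:=\varphi\cdot\big(\rho_\delta*\sigma'(u(t))\big)$ takes its values in a set $\mathcal K$ as in Step 2, depending on $\delta$, because $|\sigma'|\le K$. Thus $\E|D_R(g_\delta)|=o(1)$. Dropping $t$ from the notation, let $f=\varphi\,\sigma(u)-g_\delta u$. Then
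\[
\Delta_hf=\varphi\big[\Delta_h\sigma(u)-\sigma'(u)\Delta_hu\big]+\big[\varphi\,\sigma'(u)-g_\delta\big]\Delta_hu+\sigma(u(\cdot+h))\Delta_h\varphi-u(\cdot+h)\Delta_hg_\delta .
\]
The first bracket is bounded by $K|\Delta_hu|^2$, and the second has norm at most $C\delta^\eta$ in $L^4(\Omega)$. By Proposition \ref{prop:apriori},
\[
\E\|\Delta_hf\|_{L^2}^2\le C\omega(h)\big(h^{2\eta}+\delta^{2\eta}\big)+C_\delta h^2 .
\]
Lemma \ref{lem:env} gives $\E Q_R(f)\le C\delta^{2\eta}+o(1)$. Also, $\E\int|g_\delta^2-\varphi^2\sigma'(u)^2|A[S]\,dx\le C\delta^\eta$. By \eqref{eq:semi},
\[
\E\Big|Q_R(\varphi\,\sigma(u))-\lambda_R\int_\R\varphi^2\,\Sigma[u]^2dx\Big|\le C\delta^\eta+o(1),
\]
and so the left-hand side is $o(1)$. Finally, $\varphi\,\sigma_\beta(u)=(1-\beta)\varphi+\beta\varphi\,\sigma(u)$ and $\int_{|\xi|>R}|\F\varphi|^2d\mu=o(1)$. By the Cauchy--Schwarz inequality, the first integral in the theorem differs from $Q_R(\varphi\,\sigma(u))$ by $o(1)$ in $L^1(\Omega)$.
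\end{proof}

\section{Limit equation: uniqueness of solution}\label{sec:uniq}

Here we work with a single equation, and the constants may depend on it.

\begin{theorem}\label{thm:uniq}
Assume Hypotheses A and B, and let $\lambda\ge0$. Two solutions $u_1,u_2$ of \eqref{eq:E}, with the same filtration and the same noises, are indistinguishable.
\end{theorem}

\begin{proof}
Let $v=u_1-u_2$. If $\beta=0$, the integrals against $W$ cancel and $A[\sigma_0(u_i)]=A[1]$ is deterministic and bounded. Then $\sup_x\|v(t,x)\|_2^2\le C\int_0^t(t-s)^{-1/2}\sup_x\|v(s,x)\|_2^2\,ds$, and $v=0$.

Suppose that $\beta>0$. By \eqref{eq:norm} and Lemma \ref{lem:env}(v), there is $q'\in(0,\frac12)$ such that
\begin{equation}\label{eq:norm2}
\|f\|_\mu^2\le C\|f\|_{L^1}^2+C\int_0^1\|\Delta_lf\|_{L^2}^2\,l^{-1-q'}dl .
\end{equation}
Fix $\alpha\in(q',\frac12)$ and $\delta>0$ with $\alpha+2\delta<\frac12$.

\step1 We localize. Set
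\[
\Theta_t:=\max_{i=1,2}\ \sup_{s\le t,\ x\in\R,\ 0<h\le1}\jb x^{-\delta}\big(|u_i(s,x)|+h^{-\alpha/2}|\Delta_hu_i(s,x)|\big).
\]
By \eqref{eq:class} and Kolmogorov's criterion, the $\frac\alpha2$-H\"older norm of $u_i$ on $[0,T]\times[j,j+2]$, for the metric $d$, has all its moments bounded uniformly in $j\in\mathbb Z$. Summing these moments with the weights $\jb j^{-\delta p}$, for $p>1/\delta$, we see that $\Theta_T<\infty$ almost surely. For $N\ge1$, the process $\chi_t=1_{\{\Theta_t\le N\}}$ is adapted, nonincreasing and left-continuous. It suffices to prove that, for each $N$, the function
\[
F(t):=\sup_{s\le t,\ x\in\R,\ 0<h\le1}e^{-s|x|}\,\E\Big[\chi_s\big(v(s,x)^2+h^{-\alpha}|\Delta_hv(s,x)|^2\big)\Big]
\]
vanishes. It is bounded, by \eqref{eq:class}.

\step2 We estimate $Y_1=b(u_1)-b(u_2)$, $Y_2=\sigma_\beta(u_1)-\sigma_\beta(u_2)$ and $Y_3=\Sigma[u_1]-\Sigma[u_2]$. Clearly $|Y_1|+|Y_2|\le C|v|$. Since $Y_2=v\int_0^1\sigma_\beta'(u_2+rv)dr$, and since $S\mapsto\sqrt{A[S](s,y)}$ is a seminorm,
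\[
|\Delta_lY_2|\le C|\Delta_lv|+C|v|\big(|\Delta_lu_1|+|\Delta_lu_2|\big),\qquad |Y_3|\le C|v|\sqrt{A[\sigma_\beta(u_1)]}+C\sqrt{A[v]}.
\]
The quantity $A[S](s,y)$ involves only the values $S(s',y')$ with $s'\le s$ and $|y'-y|\le T$. It follows that, for $s<t$, $l\in(0,1]$ and $x,y\in\R$,
\begin{equation}\label{eq:Y}
\begin{split}
\E\Big[\chi_s\big(Y_1^2+Y_2^2+Y_3^2+l^{-\alpha}|\Delta_lY_2|^2\big)(s,y)\Big]&\le C\jb y^{2\delta}e^{s|y|}F(s)\\
&\le C(t-s)^{-2\delta}e^{t|x|}e^{T|x-y|}F(s).
\end{split}
\end{equation}
In the last inequality we used $\jb y^{2\delta}e^{-(t-s)|y|}\le C(t-s)^{-2\delta}$.

\step3 Let $\|k\|_*^2=\int k(y)^2e^{(T+1)|y|}dy$. For both equations, $\tau\le T$ and $h\le1$,
\[
\|G_\tau\|_*^2\le C\tau^{-1/2},\qquad\|\Delta_hG_\tau\|_*^2\le Ch^{2\alpha}\tau^{-1/2-\alpha}.
\]
Indeed, the second quantity is at most $Ch$ for the wave equation, and at most $C\min(\tau^{-1/2},h^2\tau^{-3/2})$ for the heat equation. Consequently $\|\Delta_l\Delta_hG_\tau\|_*^2\le C(h\wedge l)^{2\alpha}\tau^{-1/2-\alpha}$. So, if $k$ is either $G_{t-s}$ or $h^{-\alpha/2}\Delta_hG_{t-s}$,
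\begin{equation}\label{eq:kstar}
\|k\|_*^2+\sup_{0<l\le1}l^{-\alpha}\|\Delta_lk\|_*^2\le C(t-s)^{-1/2-\alpha}.
\end{equation}
Write $k_x=k(x-\cdot)$. By the Cauchy--Schwarz inequality, $\|k_xY\|_{L^1}^2\le2\int k_x(y)^2Y(y)^2e^{|x-y|}dy$. We combine this with \eqref{eq:norm2}, the product rule for $\Delta_l$, \eqref{eq:Y} and \eqref{eq:kstar}. Since $\alpha>q'$, we obtain
\[
\E\Big[\chi_s\big(\|k_xY_1(s)\|_{L^1}^2+\|k_xY_2(s)\|_\mu^2+\|k_xY_3(s)\|_{L^2}^2\big)\Big]\le Ce^{t|x|}(t-s)^{-1/2-\alpha-2\delta}F(s).
\]
On the event $\{\chi_t=1\}$, the integrals in the mild equation for $v(t,\cdot)$ do not change if their integrands are multiplied by $\chi_s$. The It\^o isometry and the monotonicity of $F$ now give
\[
F(t)\le C\int_0^t(t-s)^{-1/2-\alpha-2\delta}F(s)\,ds .
\]
The exponent is larger than $-1$, so $F=0$.
\end{proof}

We will combine this result with the Yamada--Watanabe theorem, in the general form of Kurtz \cite[Thm.~1.5, Lem.~2.10 and Prop.~2.13]{Ku}. In our setting it reads as follows. Suppose that pathwise uniqueness holds and that a solution exists on some filtered probability space. Then the joint law of the solution and the noises is unique, and the solution is an adapted measurable function of the noises. In particular, a solution exists on every space that carries the noises.

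\section{Multiplicative case: weak convergence}\label{sec:conv}

\subsection{General spectral measures}\label{sec:general}

We fix $\sigma$ and let all the other data vary.

\medskip
\noindent\textbf{Hypothesis C:} The data $(u_0^n,v_0^n,b_n,\beta_n,\mu_n)$, $n\ge1$, and $(u_0,v_0,b,\beta,\mu)$ satisfy Hypotheses A and B with the same $K,\gamma,q$. Moreover:
\begin{itemize}
\item[(a)] $u_0^n\to u_0$, $v_0^n\to v_0$ and $b_n\to b$ pointwise, $\beta_n\to\beta$, and $\mu_n\to\mu$ vaguely;
\item[(b)] there is $\lambda\ge0$ such that
\[
\lim_{R\to\infty}\limsup_{n\to\infty}|\lambda_{n,R}-\lambda|=0,\qquad\text{where}\quad\lambda_{n,R}:=2\pi\int_{|\xi|>R}\frac{\beta_n^2m_n(\xi)^2}{\xi^2}\,d\xi .
\]
\end{itemize}

The numbers $\lambda_{n,R}$ are bounded and monotone in $R$, so (b) always holds along a subsequence. We can now state our main result.

\begin{theorem}\label{thm:main}
Under Hypotheses A and B, equation \eqref{eq:E} with $\lambda=0$ has a unique solution. Assume Hypothesis C, and let $u_n$ be the solution of
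\[
\Lop u_n=b_n(u_n)+\sigma_{\beta_n}(u_n)\dot W^n
\]
with initial data $u_0^n,v_0^n$, where $W^n$ has spectral measure $\mu_n$. Then the equation
\[
\Lop u=b(u)+\sigma_\beta(u)\dot W+\sigma'(u)\sqrt{\lambda A[\sigma_\beta(u)]}\,\dot X
\]
with initial data $u_0,v_0$ has a unique solution $u$, and $u_n\to u$ in law in $C([0,T]\times\R)$. Here $W$ has spectral measure $\mu$, and $X$ is an independent space-time white noise.
\end{theorem}

\begin{proof}
In Steps 1--4 we assume Hypothesis C and suppose that the solutions $u_n$ exist. We show that their laws are tight, and that every limit point is the law of a solution of \eqref{eq:E}. Step 5 proves existence and concludes. We write $S_n=\sigma_{\beta_n}(u_n)$ and $\Sigma_n=\sigma'(u_n)\sqrt{A[S_n]}$.

\step1 We prove tightness. Let $\mathcal D$ be a countable $\mathbb Q$-vector space that is sequentially dense in $C_0^\infty(\R)$. For $\varphi\in\mathcal D$, set
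\[
M_t^n(\varphi):=\int_0^t\!\!\int_\R\varphi(y)S_n(s,y)\,W^n(ds,dy).
\]
By Proposition \ref{prop:apriori} and Lemma \ref{lem:env}, for $d=d(z,z')\le1$,
\begin{equation}\label{eq:unif}
\|u_n(z)\|_p\le C_p,\qquad\|u_n(z)-u_n(z')\|_p^2\le C_pd^{2\eta},\qquad\beta_n\|u_n(z)-u_n(z')\|_p^2\le C_pd^{1/2}.
\end{equation}
By \eqref{eq:product}, all moments of $\|\varphi S_n(s)\|_{\mu_n}$ are bounded uniformly in $s$ and $n$. Hence the increments of $M^n(\varphi)$ and $W^n(\varphi)$ over $[s,t]$ are at most $C|t-s|^{1/2}$ in $L^p(\Omega)$. By Kolmogorov's criterion, $(u_n,M^n,W^n)$ is tight in
\[
C([0,T]\times\R)\times C([0,T])^{\mathcal D}\times C([0,T])^{\mathcal D}.
\]
Passing to a subsequence and using Skorokhod's representation, we may assume that it converges almost surely to some $(u,M,W)$. By Fatou's lemma and \eqref{eq:unif}, $u$ satisfies \eqref{eq:class}. Let $S=\sigma_\beta(u)$ and $\Sigma=\Sigma[u]$. Almost surely, $S_n\to S$ and $\Sigma_n\to\Sigma$ locally uniformly.

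\step2 We compute the brackets. We claim that, for $s\in(0,T]$ and $\varphi\in\mathcal D$,
\begin{equation}\label{eq:bracket}
\|\varphi S_n(s)\|_{\mu_n}^2\longrightarrow\|\varphi S(s)\|_\mu^2+\lambda\|\varphi\Sigma(s)\|_{L^2}^2\qquad\text{in }L^1(\Omega).
\end{equation}
Fix $R\ge2$. Almost surely $\F(\varphi S_n(s))\to\F(\varphi S(s))$ uniformly, and $\mu$ has no atom at $\pm R$. Therefore
\[
\int_{|\xi|\le R}|\F(\varphi S_n(s))|^2d\mu_n\to\int_{|\xi|\le R}|\F(\varphi S(s))|^2d\mu,\qquad\|\varphi\Sigma_n(s)\|_{L^2}^2\to\|\varphi\Sigma(s)\|_{L^2}^2 .
\]
These limits hold almost surely, and also in $L^1(\Omega)$ thanks to the moment bounds. Theorem \ref{thm:energy} concerns only the law of $u_n$, and gives
\[
\lim_{R\to\infty}\sup_n\E\Big|\int_{|\xi|>R}|\F(\varphi S_n(s))|^2d\mu_n-\lambda_{n,R}\|\varphi\Sigma_n(s)\|_{L^2}^2\Big|=0 .
\]
Moreover $\E\|\varphi S(s)\|_\mu^2<\infty$, by \eqref{eq:product}. Letting $n\to\infty$ and then $R\to\infty$, we obtain \eqref{eq:bracket} from Hypothesis C(b).

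For $\varphi_1,\varphi_2\in\mathcal D$, the function $\F\varphi_2$ decays rapidly and $m_n\le K|\xi|^q$. So $\jb{\varphi_1S_n(s),\varphi_2}_{\mu_n}\to\jb{\varphi_1S(s),\varphi_2}_\mu$ in $L^1(\Omega)$, and $\jb{\varphi_1,\varphi_2}_{\mu_n}\to\jb{\varphi_1,\varphi_2}_\mu$. By the uniform moment bounds, all these limits can be integrated in $s$, and the martingale identities pass to the limit. Thus $M(\varphi)$ and $W(\varphi)$ are continuous martingales for the augmented filtration generated by $(u,M,W)$. The process $W$ extends to a noise with spectral measure $\mu$, and by polarization
\begin{equation}\label{eq:brackets}
\begin{split}
\jb{M(\varphi_1),W(\varphi_2)}_t&=\int_0^t\jb{\varphi_1S(s),\varphi_2}_\mu\,ds,\\
\jb{M(\varphi_1),M(\varphi_2)}_t&=\int_0^t\jb{\varphi_1S(s),\varphi_2S(s)}_\mu\,ds+\lambda\int_0^t\!\!\int_\R\varphi_1\varphi_2\,\Sigma^2\,dy\,ds .
\end{split}
\end{equation}

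\step3 We construct $X$ by the classical representation argument, as in \cite{KS}. Let
\[
N_t(\varphi):=M_t(\varphi)-\int_0^t\!\!\int_\R\varphi(y)S(s,y)\,W(ds,dy).
\]
By approximation with simple integrands, the first line of \eqref{eq:brackets} shows that the bracket of $M(\varphi)$ with $\int\!\!\int Y\,dW$ is $\int\jb{\varphi S,Y}_\mu ds$, for every square integrable predictable $Y$. Hence
\[
\jb{N(\varphi_1),W(\varphi_2)}=0,\qquad\jb{N(\varphi_1),N(\varphi_2)}_t=\lambda\int_0^t\!\!\int_\R\varphi_1\varphi_2\,\Sigma^2\,dy\,ds .
\]
If $\lambda=0$, then $N=0$. Otherwise $N$ extends by isometry to an orthogonal martingale measure in the sense of \cite{Wa}. Adjoin an independent white noise $\tilde X$ and set
\[
X_t(\varphi):=\int_0^t\!\!\int_\R\frac{\varphi\,1_{\{\Sigma\ne0\}}}{\sqrt\lambda\,\Sigma}\,dN+\int_0^t\!\!\int_\R\varphi\,1_{\{\Sigma=0\}}\,d\tilde X .
\]
Then $\jb{X(\varphi)}_t=t\|\varphi\|_{L^2}^2$, and $X$ is orthogonal to $W$. By L\'evy's theorem, $X$ is a space-time white noise independent of $W$. By construction,
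\begin{equation}\label{eq:M}
M_t(\varphi)=\int_0^t\!\!\int_\R\varphi S\,dW+\sqrt\lambda\int_0^t\!\!\int_\R\varphi\,\Sigma\,dX .
\end{equation}

\step4 We recover the equation. Let $(\cdot,\cdot)$ be the pairing of $L^2(\R)$. Set $y_n=u_n-I_0^n$ and $J_t^n(\varphi)=\int_0^t(b_n(u_n(s)),\varphi)ds+M_t^n(\varphi)$. By the stochastic Fubini theorem, the mild equation implies
\begin{equation}\label{eq:weak}
\begin{aligned}
(y_n(t),\varphi)&=\int_0^t(t-s)\,(y_n(s),\partial_x^2\varphi)\,ds+\int_0^tJ_s^n(\varphi)\,ds,&&\text{wave equation,}\\
(y_n(t),\varphi)&=\frac12\int_0^t(y_n(s),\partial_x^2\varphi)\,ds+J_t^n(\varphi),&&\text{heat equation.}
\end{aligned}
\end{equation}
Since $I_0^n\to I_0$ pointwise and boundedly, \eqref{eq:weak} holds in the limit for $y=u-I_0$ and $J_t(\varphi)=\int_0^t(b(u(s)),\varphi)ds+M_t(\varphi)$. Let $\tilde y$ be the sum of the three convolutions in the mild form of \eqref{eq:E}, computed from $u$, $W$ and $X$. By \eqref{eq:M} and the stochastic Fubini theorem, $\tilde y$ satisfies the same identity with the same $J$. So $y-\tilde y$ is a continuous weak solution of the homogeneous equation with zero initial data. It is almost surely tempered, because its moments are bounded. Hence $y=\tilde y$, and $u$ solves \eqref{eq:E}.

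\step5 We prove existence for $\lambda=0$. If $\mu$ has compact support, then $\|f\|_\mu^2\le\mu(\R)\|f\|_{L^1}^2$. The usual Picard iteration then converges in the norms $\sup_z\|\cdot\|_p$. By \eqref{eq:kernel}, its limit satisfies $\|u(z)-u(z')\|_p^2\le Cd^{2\gamma}$ for $d\le1$, so it is a solution.

For a general $\mu$, let $\mu_n(d\xi)=\phi(\xi/n)\mu(d\xi)$, where $\phi\in C_0^\infty(\R)$ is even, $0\le\phi\le1$, and $\phi=1$ on $[-1,1]$. Keep the other data fixed. After enlarging $K$, Hypothesis C holds with $\lambda=0$, because $\lambda_{n,R}\le\lambda_R\to0$ for this fixed $\mu$. Steps 1--4 give a solution on some probability space. Theorem \ref{thm:uniq} and the Yamada--Watanabe theorem give the first assertion.

Under Hypothesis C, the solutions $u_n$ therefore exist, and Steps 1--4 apply to every subsequence. By the same two theorems, the limit equation has a unique solution and its law is unique. So the whole sequence converges.
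\end{proof}

\begin{remark}\label{rem:iff}
Suppose that $(\sigma'\sigma_\beta)(u_0(x_0))\ne0$ for some $x_0$. Then the laws of the solutions of \eqref{eq:E} for different values of $\lambda$ are mutually singular. Indeed, take $\varphi$ with $\varphi(x_0)\neq0$. By \eqref{eq:weak}, $M(\varphi)$ is a measurable function of $u$. By \eqref{eq:brackets}, its quadratic variation determines $\lambda$, since $\int\!\!\int\varphi^2\Sigma^2>0$ almost surely. So, in Theorem \ref{thm:main}, the solutions converge to the solution driven by the limit noise alone \emph{if and only if} $\lambda=0$.
\end{remark}

\subsection{Fractional noise}\label{sec:frac}

For $H\in(0,1)$ and $\eps\ge0$, the noise $W^{H,\eps}$ has spectral density
\[
m_{H,\eps}(\xi)=c_H|\xi|^{1-2H}|\F\rho(\eps\xi)|^2 .
\]
Thus $W^{H,0}=W^H$. The quantity $\Lambda(H,\eps)$ in \eqref{eq:Lambda} is finite exactly when $\eps>0$ or $H>\frac14$. Let $j=1$ for the wave equation and $j=2$ for the heat equation.

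\begin{theorem}\label{thm:frac}
Assume Hypothesis A. Let $H_n\to H_0\in(0,1)$ and $\eps_n\to0$, with $\Lambda_n:=\Lambda(H_n,\eps_n)<\infty$. Let $\kappa_n\in(0,1]$, and let $u_n$ solve \eqref{SWE} or \eqref{SHE} with $W=\kappa_nW^{H_n,\eps_n}$. The following limits hold in law in $C([0,T]\times\R)$.
\begin{itemize}
\item[(a)] If $H_0>\frac14$ and $\kappa_n=1$, then $u_n$ converges to the solution driven by $W^{H_0}$.

\item[(b)] If $H_0\le\frac14$ and $\kappa_n^4\Lambda_n\to\lambda\in[0,\infty)$, then $u_n$ converges to the solution of \eqref{eq:limwave} or \eqref{eq:limheat}, respectively, with the same initial data.

\item[(c)] Let $H_0\le\frac14$ and $\kappa_n^4\Lambda_n\to\infty$. For large $n$, define $\ell_n\in(0,1)$ by
\begin{equation}\label{eq:ell}
2\pi\,\kappa_n^4\,\ell_n^{\,5-2j}\int_{|\xi|>1/\ell_n}m_{H_n,\eps_n}(\xi)^2\,\xi^{-2}d\xi=1 .
\end{equation}
Then $\ell_n\to0$. For every $x_0$, the field $u_n(\ell_n^jt,x_0+\ell_nx)$ converges to the solution of \eqref{eq:limwave} or \eqref{eq:limheat} with $\lambda=1$, $b=0$, constant initial value $u_0(x_0)$ and, for the wave equation, zero initial velocity. If $(\sigma\sigma')\circ u_0\not\equiv0$, no subsequence of $(u_n)$ is tight.

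\item[(d)] Let $H_0\le\frac14$, $\beta_n\in[0,1]$ and $\beta_n^2\Lambda_n\to\lambda\in[0,\infty)$. Then the solutions of $\Lop u=b(u)+(1+\beta_n\sigma(u))\dot W^{H_n,\eps_n}$ converge to the solution of
\[
\Lop u=b(u)+\dot W^{H_0}+\sqrt{\lambda A[1]}\,\sigma'(u)\dot X .
\]
Here $X$ is independent of $W^{H_0}$, and $A[1]$ equals $t/2$ for the wave equation and $1$ for the heat equation.
\end{itemize}
\end{theorem}

\begin{proof}
We check Hypothesis C for large $n$. Write $\bar m_n=m_{H_n,\eps_n}$. Since $H_n$ stays in a compact subset of $(0,1)$ and $\F\rho$ is a Schwartz function, there is $q\in(0,1)$ such that
\[
\int_{-1}^1\bar m_n\,d\xi\le C,\qquad|\bar m_n'(\xi)|\le C\quad\text{and}\quad\bar m_n^*(\xi)\le C\xi^q\quad\text{for }\xi>1 .
\]
Also $\bar m_n(\xi)d\xi\to\mu_{H_0}$ vaguely. Hypothesis B(b) holds for each $n$, since $\eps_n>0$ or $H_n>\frac14$.

\step1 If $H_0>\frac14$, then $\bar m_n^*(\xi)\le C\xi^{q'}$ for large $n$, with a fixed $q'<\frac12$. Hypothesis C holds with $\beta_n=1$ and $\lambda=0$, and (a) follows.

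\step2 Let $H_0\le\frac14$. We may assume that $H_n<\frac12$. By Fatou's lemma, $\Lambda_n\to\infty$. Choose $c>0$ such that $|\F\rho|\ge\frac12$ on $[-c,c]$, and let $N_n=c/\eps_n$, which lies in $[2,\infty]$ for large $n$. We have $\bar m_n^*(\xi)\le C(\xi\wedge N_n)^{1-2H_n}$. If $N_n<\infty$, we also have $N_n^{1-4H_n}\le2\int_{N_n/2}^{N_n}\xi^{-4H_n}d\xi$. It follows that
\[
\int_1^\infty\bar m_n^*(\xi)^2\xi^{-2}d\xi\le C\int_1^{N_n}\xi^{-4H_n}d\xi\le C\Lambda_n .
\]
Moreover, for each fixed $R$,
\begin{equation}\label{eq:tail}
2\pi\int_{|\xi|>R}\bar m_n(\xi)^2\xi^{-2}d\xi=\Lambda_n+O(1)\qquad\text{as }n\to\infty .
\end{equation}
In case (b) we have $\kappa_n\to0$. These estimates show that Hypothesis C holds with $m_n=\kappa_n^2\bar m_n$, $\beta_n=1$ and $\mu=0$. In case (d) we have $\beta_n\to0$, and it holds with $m_n=\bar m_n$, $\beta=0$, $\mu=\mu_{H_0}$, and $1+\sigma$ in place of $\sigma$. Theorem \ref{thm:main} gives (b) and (d).

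\step3 We prove (c) by scaling. For $\ell\in(0,1]$, the field $u_n(\ell^jt,x_0+\ell x)$ solves an equation of the same form. Its drift is $\ell^2b$, its initial data are $u_0(x_0+\ell x)$ and $\ell v_0(x_0+\ell x)$, and its noise is distributed as
\[
\tilde\kappa_nW^{H_n,\eps_n/\ell},\qquad\tilde\kappa_n=\kappa_n\ell^{H_n+1-j/2}.
\]
By a change of variable, $\tilde\kappa_n^4\Lambda(H_n,\eps_n/\ell)$ is the left-hand side of \eqref{eq:ell} with $\ell$ in place of $\ell_n$. As a function of $\ell\in(0,1]$, it increases continuously from $0$ to $\kappa_n^4\Lambda_n$. So $\ell_n$ is well defined for large $n$, and $\ell_n\to0$ by \eqref{eq:tail}.

For $\ell=\ell_n$ we have $\tilde\kappa_n\le\ell_n^{H_n}\to0$, so that $\Lambda(H_n,\eps_n/\ell_n)\to\infty$. Since $\Lambda(H,\eps)\le C/\eps$, this forces $\eps_n/\ell_n\to0$. The rescaled noises are therefore as in (b), with $\lambda=1$. The rescaled data satisfy Hypothesis A and converge to $b=0$, $u_0\equiv u_0(x_0)$ and $v_0=0$. Step 2 and Theorem \ref{thm:main} give the stated convergence.

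If a subsequence of $(u_n)$ were tight, then along it the rescaled fields would converge in probability to the constant $u_0(x_0)$. When $(\sigma\sigma')(u_0(x_0))\ne0$, this constant does not solve the limit equation, because the stochastic integral would have positive variance.
\end{proof}

\begin{remark}
Since $4\pi c_{1/4}^2=\frac18$, part (b) contains the following cases.
\begin{itemize}
\item If $\eps=0$, $H\downarrow\frac14$ and $\kappa=(4H-1)^{1/4}$, then $\lambda=\frac18$.
\item If $H=\frac14$, $\eps\downarrow0$ and $\kappa=|\log\eps|^{-1/4}$, then $\lambda=\frac18$ for every mollifier.
\item If $H<\frac14$, $\eps\downarrow0$ and $\kappa=\eps^{1/4-H}$, then $\lambda=2\pi c_H^2\int_\R|\xi|^{-4H}|\F\rho(\xi)|^4d\xi$.
\end{itemize}
With $\eps=0$ and $\kappa=1$, part (c) describes how the wave equation driven by $W^H$ itself degenerates as $H\downarrow\frac14$. This happens at the scale $\ell\sim2(4H-1)^{1/3}$.

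Theorem \ref{thm:main} also covers the densities $(2\pi)^{-1}\eps^{3/2}\xi^2e^{-2\eps^2\xi^2}$, which correspond to the noise of \cite{DG}. After the time change that turns $\frac12\partial_x^2$ into $\partial_x^2$, it gives their constant $\frac18\pi^{-1/4}$. The sign of $\sigma(u)$ in \eqref{eq:limheat} can be absorbed into $X$.
\end{remark}

\begin{remark}\label{rem:memory}
The memory in \eqref{eq:limwave} is visible in the variance. Let $b=0$, $v_0=0$ and $u_0\equiv c$, with $\lambda\,(\sigma\sigma')(c)\ne0$. By the It\^o isometry, as $t\downarrow0$,
\[
\mathrm{Var}\,u(t,x)\sim\lambda\,(\sigma\sigma')(c)^2\int_0^t\frac{t-s}2\cdot\frac s2\,ds=\frac\lambda{24}\,(\sigma\sigma')(c)^2\,t^3 .
\]
Compare with $\Lop u=f(u)\dot X$, for $f$ locally Lipschitz with linear growth. Its variance is equivalent to $f(c)^2t^2/4$ if $f(c)\ne0$, and vanishes if $f(c)=0$. So the rule $\sigma\mapsto\mathrm{const}\cdot\sigma\sigma'$ found in \cite{Ha,GH,DG} fails for the wave equation, and no other such $f$ can replace it.
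\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BJQ1} R.\,M. Balan, M. Jolis and L. Quer-Sardanyons. SPDEs with affine multiplicative fractional noise in space with index $\frac14<H<\frac12$. \emph{Electron. J. Probab.} 20 (2015).

\bibitem{BJQ2} R.\,M. Balan, M. Jolis and L. Quer-Sardanyons. Intermittency for the hyperbolic Anderson model with rough noise in space. \emph{Stochastic Process. Appl.} 127 (2017).

\bibitem{BL} R.\,M. Balan and X. Liang. Continuity in law for solutions of SPDEs with space-time homogeneous Gaussian noise. arXiv:2305.10330.

\bibitem{Be} P. Bezdek. On weak convergence of stochastic heat equation with colored noise. \emph{Stochastic Process. Appl.} 126 (2016).

\bibitem{DPZ} G. Da Prato and J. Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed. Cambridge University Press, 2014.

\bibitem{DG} K. Dareiotis and M. Gerencs\'er. It\^o perspective on variance renormalisation. arXiv:2603.22272.

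\bibitem{GH} M. Gerencs\'er and Y.-S. Hsu. Variance renormalisation in regularity structures -- the case of $2d$ gPAM. arXiv:2602.17369.

\bibitem{GT} M. Gerencs\'er and F. Toninelli. Weak coupling limit of KPZ with rougher than white noise. \emph{Electron. Commun. Probab.} 30 (2025), no. 34.

\bibitem{GJQ1} L.\,M. Giordano, M. Jolis and L. Quer-Sardanyons. SPDEs with fractional noise in space: continuity in law with respect to the Hurst index. \emph{Bernoulli} 26 (2020), 352--386.

\bibitem{GJQ2} L.\,M. Giordano, M. Jolis and L. Quer-Sardanyons. SPDEs with linear multiplicative fractional noise: continuity in law with respect to the Hurst index. \emph{Stochastic Process. Appl.} 130 (2020), 7396--7430.

\bibitem{Ha} M. Hairer. Renormalisation in the presence of variance blowup. arXiv:2401.10868.

\bibitem{HL} M. Hairer and C. Labb\'e. A simple construction of the continuum parabolic Anderson model on $\R^2$. \emph{Electron. Commun. Probab.} 20 (2015).

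\bibitem{HHLNT} Y. Hu, J. Huang, K. L\^e, D. Nualart and S. Tindel. Stochastic heat equation with rough dependence in space. \emph{Ann. Probab.} 45 (2017).

\bibitem{HW} Y. Hu and X. Wang. Stochastic heat equation with general rough noise. arXiv:1912.05624.

\bibitem{JOQ} M. Jolis, S. Ortiz-Latorre and L. Quer-Sardanyons. Convergence in law for quasi-linear SPDEs. arXiv:2505.22493.

\bibitem{KS} N. Konno and T. Shiga. Stochastic partial differential equations for some measure-valued diffusions. \emph{Probab. Theory Related Fields} 79 (1988).

\bibitem{Ku} T.\,G. Kurtz. Weak and strong solutions of general stochastic models. \emph{Electron. Commun. Probab.} 19 (2014).

\bibitem{LLLOT} G. Li, J. Li, S. Liu, T. Oh and N. Tzvetkov. Probabilistic well-posedness of dispersive PDEs beyond variance blowup II: quadratic nonlinear wave equation. arXiv:2611.30936.

\bibitem{LLOT} G. Li, J. Li, T. Oh and N. Tzvetkov. Probabilistic well-posedness of dispersive PDEs beyond variance blowup I: Benjamin--Bona--Mahony equation. arXiv:2509.02344.

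\bibitem{LHW} S. Liu, Y. Hu and X. Wang. Nonlinear stochastic wave equation driven by rough noise. arXiv:2110.13800.

\bibitem{TT} T. Tao. Global regularity of wave maps I. Small critical Sobolev norm in high dimension. \emph{Internat. Math. Res. Notices} (2001).

\bibitem{TW} W. Tao. On weak convergence of stochastic wave equation with colored noise on $\R$. arXiv:2408.10326.

\bibitem{Wa} J.\,B. Walsh. An introduction to stochastic partial differential equations. \emph{Lecture Notes in Math.} 1180, Springer, 1986.

\end{thebibliography}

\end{document}
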